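# Nested Iterative Shooting Diagonalization with the Twist Operator for the Random-field Heisenberg Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reduce the operation count of shift-invert diagonalization for the random-field Heisenberg ring. For $L$ spins and Hilbert-space dimension $n$, Krylov methods spend $O(n^2L)$ operations on one shifted linear equation. We solve it in $O(n^2\log L)$ operations with $O(n)$ memory, for every realization of the fields. The twist operator, previously used as a probe of localization, splits the Hilbert space into $L$ cyclically ordered layers. Shooting around this cycle reduces the dimension to about $2n/L$, and $L$ shots can be computed together at essentially the price of one. Under a bound on the local level count, which holds for most target energies, the eigenpairs near the target are obtained to exponential accuracy in $O(n^2\log^2L)$ operations. All counts refer to exact arithmetic.

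## I. Introduction

Whether an isolated quantum system thermalizes is reflected in its individual energy eigenstates [1]. Many-body localization is a proposed mechanism by which disorder prevents thermalization [2], and much of the evidence about it comes from highly excited eigenstates of finite chains [3,4].

The standard model is the spin-1/2 random-field Heisenberg chain,

$$
H=\sum_{j=1}^{L}\left(\mathbf S_j\cdot\mathbf S_{j+1}-h_jS^z_j\right),\qquad \mathbf S_{L+1}=\mathbf S_1 . \tag{1}
$$

We take $L$ even and work in the sector of zero magnetization, whose dimension is $n=\binom{L}{L/2}$. The fields are usually drawn uniformly from $[-h,h]$. Our results hold for arbitrary real $h_j$.

Tensor networks reach excited states only when these are weakly entangled [5], so exact diagonalization is needed near the transition. The shift-invert method with a direct solver is limited by fill-in [4,6]. Kutsuzawa and Todo [7] removed this limitation by nesting the minimum residual method (MINRES) [8] inside the Lanczos iteration. Their memory is linear in $n$, and their operation count for $m$ outer steps is $O(mn^2L)$. Polynomially filtered exact diagonalization [9,10] and the Lanczos method without stored basis vectors [11] avoid the nesting. They too use at least of order $n$ matrix-vector products, each of cost $nL$. We know of no published count below $O(n^2L)$ for eigenpairs in the middle of the spectrum of Eq. (1).

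In this paper, we replace the inner solver by one that needs only $O(n/L)$ operations on full vectors, each of cost $O(nL\log L)$. The tool is the twist operator [12], which Ref. [7] used as an observable. We use it to organize the linear equation.

Several ingredients are known. Shooting along a block tridiagonal matrix underlies marching algorithms [13] and the transfer-matrix method for Anderson localization [14]. Hopping in a single direction appears in studies of localization with an imaginary vector potential [15]. We also use the fermionic Fourier transform [16] and block conjugate gradients [17]. Our contribution is to shoot around the cycle of twist eigenspaces and to carry $L$ shots in one state vector.

The scope of the result should be stated plainly. Like the $n$-step termination of MINRES, it is a statement about exact arithmetic. Shooting can amplify rounding errors severely, and we make no claim about floating-point arithmetic. The gain is an asymptotic factor $L/\log L$ per solve, and the exponent of $n$ is unchanged. We report no simulations and do not revise the estimate of the transition point.

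Section II describes the layers defined by the twist operator. Section III constructs the solver, and Sec. IV gives the operation counts. We conclude in Sec. V.

## II. Twist operator

Throughout, an operation is an arithmetic operation on complex numbers, and memory is the number of stored numbers. Roots of unity and Gaussian random numbers are available exactly. Locating a basis state costs $O(1)$ word operations with the usual lookup tables [18].

Let $\omega=e^{2\pi i/L}$. The twist operator is

$$
U=\exp\Big[\frac{2\pi i}{L}\sum_{j=1}^L jS^z_j\Big]=e^{-i\pi(L+1)/2}\,\omega^{P}, \tag{2}
$$

where $P$ is the sum of the positions of the up spins. For $p\in\mathbb Z_L$, the *layer* $\mathcal H_p$ is the span of the $S^z$ basis states with $P\equiv p \pmod L$. The layers are the eigenspaces of $U$. We write $n_p=\dim\mathcal H_p$, and $x_p$ for the component of a vector $x$ in $\mathcal H_p$.

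We split the Hamiltonian as

$$
H=V+R+R^\dagger,\qquad R=\frac12\sum_{j=1}^LS^+_{j+1}S^-_j , \tag{3}
$$

where $V$ is diagonal in the $S^z$ basis. A hop to the right changes $P$ by $1$, or by $1-L$ on the last bond. Thus $R$ maps $\mathcal H_p$ into $\mathcal H_{p+1}$, while $R^\dagger$ maps it into $\mathcal H_{p-1}$ and $V$ preserves it.

Both the disorder and the interaction are contained in $V$. The remaining operator $R$ can be diagonalized explicitly. Put $N=L/2$, and identify the state with up spins at $j_1<\dots<j_N$ with the exterior product $e_{j_1}\wedge\dots\wedge e_{j_N}$. Then $2R$ is the second quantization of the one-particle shift

$$
e_j\mapsto e_{j+1}\quad(j<L),\qquad e_L\mapsto(-1)^{N-1}e_1 .
$$

Choose $\zeta$ with $\zeta^L=(-1)^{N-1}$. The shift has orthonormal eigenvectors

$$
f_k=L^{-1/2}\sum_{j=1}^L(\zeta\omega^k)^{-j}e_j\qquad(k\in\mathbb Z_L)
$$

with eigenvalues $\zeta\omega^k$. The Slater determinants $f_S=\bigwedge_{k\in S}f_k$ with $|S|=N$ therefore satisfy

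$$
Rf_S=\frac{\zeta}{2}\Big(\sum_{k\in S}\omega^k\Big)f_S . \tag{4}
$$

We call them the momentum basis. In particular, $R$ is normal.

Let $\mathcal K=\ker R=\ker R^\dagger$ and $r=\dim\mathcal K$. Let $G$ be the inverse of $R^\dagger$ on $\mathcal K^\perp$, extended by zero on $\mathcal K$. Since $UR^\dagger U^\dagger=\omega^{-1}R^\dagger$, the space $\mathcal K$ is a direct sum of its intersections with the layers, and $G$ maps $\mathcal H_p$ into $\mathcal H_{p+1}$.

**Lemma 1.** (i) The kernel is small: $r\le n(L+1)2^{-\sqrt{L/2}}$.

(ii) There are matrices $Y_p$, whose columns are orthonormal bases of $\mathcal K\cap\mathcal H_p$, with the following property. Given a vector $w$ and coefficient vectors $y_p$, one can compute $Gw+\sum_pY_py_p$ and all the vectors $Y_p^\dagger w$ in $O(nL\log L)$ operations with $O(n)$ memory.

*Proof.* (i) By Eq. (4), $r$ counts the sets $S$ with $\sum_{k\in S}\omega^k=0$. The numbers $1,\omega,\dots,\omega^{\varphi(L)-1}$ are linearly independent over the rationals, where $\varphi$ is Euler's function. Such a set is therefore determined by its elements in $\{\varphi(L),\dots,L-1\}$, and $r\le2^{L-\varphi(L)}$. The claim follows from $n\ge2^L/(L+1)$ and $\varphi(L)\ge\sqrt{L/2}$.

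(ii) Up to a phase, $U$ sends $f_S$ to $f_{S-1}$. The determinants in $\mathcal K$ thus fall into orbits of at most $L$ elements. We take the columns of the $Y_p$ to be the eigenvectors of $U$ within each orbit. In the momentum basis, these matrices have at most $Lr=O(n)$ nonzero entries in total, and $G$ is diagonal. The change between the two bases costs $O(nL\log L)$ operations and $O(n)$ memory (see Appendix A). ∎

## III. Nested iterative shooting

Let $\sigma$ be a complex number that is not an eigenvalue of $H$. In terms of layers, the equation $(H-\sigma)x=b$ reads

$$
Rx_{p-1}+(V-\sigma)x_p+R^\dagger x_{p+1}=b_p\qquad(p\in\mathbb Z_L). \tag{5}
$$

The average of $n_p+n_{p+1}$ over $p$ is $2n/L$. After a cyclic relabeling, we may assume that $n_0+n_1\le2n/L$.

We take as unknowns

$$
u=(x_0,\ x_1,\ y_2,\dots,y_{L+1}),
$$

where $x_0\in\mathcal H_0$, $x_1\in\mathcal H_1$, and $y_p$ is a coefficient vector for $Y_p$. Subscripts of $Y$, $b$ and $\mathcal H$ are read modulo $L$. By Lemma 1(i), the number of unknowns is

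$$
d=n_0+n_1+r=(2+o(1))\,n/L . \tag{6}
$$

A *shot* from $u$ computes, for $p=1,\dots,L$,

$$
w_p=b_p-Rx_{p-1}-(V-\sigma)x_p,\qquad x_{p+1}=Gw_p+Y_{p+1}y_{p+1}. \tag{7}
$$

Its mismatch has $d$ components and is an affine function of $u$:

$$
\big(x_L-x_0,\ x_{L+1}-x_1,\ Y_1^\dagger w_1,\dots,Y_L^\dagger w_L\big)=Bu-c . \tag{8}
$$

This defines a $d\times d$ matrix $B$, which is independent of $b$, and a vector $c$, which is linear in $b$.

**Lemma 2.** The matrix $B$ is invertible, and the shot from $u=B^{-1}c$ yields $x=(H-\sigma)^{-1}b$.

*Proof.* Suppose that the mismatch vanishes. Then every $w_p$ is orthogonal to $\mathcal K$, so Eq. (7) gives $R^\dagger x_{p+1}=w_p$. Together with $x_L=x_0$ and $x_{L+1}=x_1$, this is Eq. (5).

Now take $b=0$ and $Bu=0$. The shot solves $(H-\sigma)x=0$, so every $x_p$ vanishes. Since $Gw_p\perp\mathcal K$, we also have $y_{p+1}=Y_{p+1}^\dagger x_{p+1}=0$. Hence $u=0$, and the square matrix $B$ is invertible. ∎

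The reduction alone saves nothing. Each of the $L$ steps of a shot applies $G$, and the change of basis acts on a full vector even when the input occupies a single layer. The remedy is to fill the other layers with other shots. If we start $L$ shots one step apart, they occupy distinct layers at all times. Their sum then determines each of them, and one application of $G$ advances them all.

> **Algorithm 1** (pipelined product). The input consists of $L$ columns $u^{(1)},\dots,u^{(L)}$, and $b=0$.
>
> For $t=1,\dots,2L-1$:
>
> 1. Put $p_i=t-i+1$. Column $i$ is active if $1\le p_i\le L$. The sums below run over the active columns.
> 2. Compute $w=-R\sum_ix^{(i)}_{p_i-1}-(V-\sigma)\sum_ix^{(i)}_{p_i}$.
> 3. Compute $v=Gw+\sum_iY_{p_i+1}y^{(i)}_{p_i+1}$.
> 4. For each active $i$, let $x^{(i)}_{p_i+1}$ be the component of $v$ in $\mathcal H_{p_i+1}$, and output $Y_{p_i}^\dagger w$.
> 5. If $p_i=L$, also output $x^{(i)}_L-x^{(i)}_0$ and $x^{(i)}_{L+1}-x^{(i)}_1$.
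>
> Apart from its input and output, each column retains only its last two layers.

**Lemma 3.** For any $d\times L$ matrix $X$, the products $BX$ and $B^\dagger X$ can be computed in $O(nL^2\log L)$ operations with $O(n)$ memory.

*Proof.* At each time, the $p_i$ of the active columns are distinct modulo $L$. Column $i$ contributes to $w$ only in $\mathcal H_{p_i}$, and to $v$ only in $\mathcal H_{p_i+1}$. Step 4 therefore reproduces Eq. (7) for each column separately, and the output is $BX$.

Step 2 costs $O(nL)$. By Lemma 1(ii), steps 3 and 4 cost $O(nL\log L)$. There are fewer than $2L$ time steps. The active columns hold $O(n)$ numbers in total, and the input and output hold $2dL=O(n)$.

The algorithm is a fixed sequence of linear maps on a workspace of size $O(n)$. Each map is given by a sparse matrix whose adjoint costs the same. Applying the adjoints in reverse order computes the adjoint of $X\mapsto BX$, which is $X\mapsto B^\dagger X$. ∎

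Since products come in blocks of $L$ columns, we solve $Bu=c$ by block conjugate gradients on randomly scaled normal equations. Appendix B shows that, with probability one, this iteration terminates after $\lceil d/L\rceil$ steps.

## IV. Results

### A. Operation count

**Theorem 1.** For any fields $h_j$, any $\sigma$ outside the spectrum of $H$, and any $s$ right-hand sides, the equations $(H-\sigma)x=b$ can be solved exactly, with probability one, in

$$
O\!\left(n^2\log L+s\,n^2/L^2\right) \tag{9}
$$

operations with $O(sn)$ memory.

*Proof.* By Eq. (6) and Appendix B, there are $O(n/L^2)$ block steps. Each uses one product with $B$ and one with $B^\dagger$, which cost $O(nL^2\log L)$ by Lemma 3. The other work per step is $O(dL^2+dLs)=O(nL+ns)$. These contributions add up to Eq. (9).

For each right-hand side, a shot from $u=0$ gives $c$, one adjoint product gives $B^\dagger c$, and a last shot gives $x$ by Lemma 2. This adds $O(snL^2\log L)$ operations, which is absorbed in Eq. (9). Only a bounded number of $d\times L$ blocks is stored. ∎

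The theorem assumes nothing about the spectrum or the condition number. Substituting this solver for MINRES leaves the outer Lanczos iteration of Ref. [7] unchanged. The count for $m$ outer steps falls from $O(mn^2L)$ to $O(mn^2\log L)$, and the memory remains $O(mn)$. Moreover, up to $L^2$ right-hand sides can be treated for the same order of cost as one.

The proof uses only that $V$ is diagonal. It therefore covers arbitrary anisotropy and $S^z$ interactions of any range. The periodic boundary condition is essential, because it makes $R$ normal and almost invertible.

### B. Eigenpairs

With a fixed shift, exponential accuracy may require of order $L$ outer steps, which would cancel the gain. Updating the shifts brings this number down to $O(\log L)$. Let $E_k$ be the eigenvalues of $H$, counted with multiplicity. For a real target $\sigma$ and a window radius $\Delta>0$, we use the condition

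$$
\#\{k:|E_k-\sigma|\le\rho\}\le\mu\,\rho/\Delta\qquad\text{for all }\rho\ge\Delta . \tag{10}
$$

It bounds the number of levels and allows degeneracies or arbitrarily small spacings among them.

**Theorem 2.** Fix $\mu\ge1$ and $0<\delta<1$, and assume Eq. (10). Let $0<\epsilon<1/10$. With probability at least $1-\delta$, one obtains orthonormal vectors $\psi_k$ and numbers $\theta_k$ such that

$$
|\theta_k-E_k|\le\epsilon\Delta,\qquad\|(H-\theta_k)\psi_k\|\le\epsilon\Delta ,
$$

for every level in a window centered at $\sigma$ whose radius lies between $\Delta$ and $2\Delta$. This takes $O(n^2\log L\,\log\log(1/\epsilon))$ operations and $O(n)$ memory, with constants that depend only on $\mu$ and $\delta$. For $\epsilon=e^{-O(L)}$, the count is $O(n^2\log^2L)$.

The proof is in Appendix C. It treats dense eigenproblems of bounded size as exactly solvable.

Condition (10) holds for most targets, whatever the spectrum. The Hardy–Littlewood inequality states that, for a measure of total mass $n$ on the line, the centered maximal function exceeds $\lambda$ on a set of length at most $3n/\lambda$. We apply it to the counting measure of the levels with $\lambda=\mu/2\Delta$. The targets that violate Eq. (10) then have total length at most $6n\Delta/\mu$.

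For example, let $I$ be the interval containing the central half of the levels, and take $\Delta=\nu|I|/n$, which is $\nu/2$ mean level spacings. Then Eq. (10) holds for all but a fraction $6\nu/\mu$ of the targets in $I$. We do not prove that it holds at one prescribed target, or that a given window is nonempty.

The twist overlap of Ref. [7] is obtained from an eigenvector $\psi$ in $O(n)$ further operations. By Eq. (2), its modulus is $|\sum_p\omega^p\|\psi_p\|^2|$, where $\psi_p$ is the component in layer $p$.

The table compares the counts for a fixed number of eigenpairs.

| Method | Operations | Memory |
|---|---|---|
| Nested MINRES, $m$ outer steps [7] | $O(mn^2L)$ | $O(mn)$ |
| Polynomial filtering [9,10] | at least of order $n^2L$ | $O(n)$ |
| Lanczos to termination [11], which gives all distinct eigenvalues | $O(n^2L)$ | $O(n)$ |
| Nested shooting, $m$ outer steps (Theorem 1) | $O(mn^2\log L)$ | $O(mn)$ |
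| Nested shooting with updated shifts (Theorem 2) | $O(n^2\log^2L)$ | $O(n)$ |

## V. Conclusion

We have used the twist operator to turn the shifted linear equation of the random-field Heisenberg ring into a shooting problem of dimension about $2n/L$. Carrying $L$ shots in one vector gives an exact solver with $O(n^2\log L)$ operations and linear memory. This improves the count of the nested MINRES method by a factor $L/\log L$ at every disorder strength.

The remaining logarithm comes entirely from the Fourier transform. Since $R$ can also be applied in the momentum basis, a transform of cost $F\ge n$ with linear memory gives a solver of cost $O(nF/L)$. The constants are not optimized, and we do not expect a speedup at the sizes simulated today. The main open question is whether the gain can be retained in finite precision.

## Appendix A: Fermionic Fourier transform

A *gate* is an invertible $L\times L$ matrix that differs from the identity on at most two coordinates. Its action on the $N$-th exterior power costs $O(n)$ operations. States occupying neither coordinate are unchanged, and states occupying both are multiplied by the determinant. The remaining states mix in pairs, with fermionic signs.

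Exterior powers respect matrix products. It therefore suffices to factor the matrix with columns $f_k$ into $O(L\log L)$ gates, which also factors its inverse. Permutations and invertible diagonal matrices take $O(L)$ gates, so we need only treat the unitary Fourier matrix $F_L$. When $L$ is a power of two, the radix-2 algorithm is such a factorization [16]. We now treat any even $L$ without auxiliary modes, which would enlarge the many-body space.

Put $M=L/2$. One radix-2 step reduces $F_L$ to $F_M\oplus F_M$ and $O(L)$ gates. The matrix $F_M^{-1}$ equals $F_M$ times a permutation, and Whitehead's identity gives

$$
\begin{pmatrix}0&F_M\\-F_M^{-1}&0\end{pmatrix}
=\begin{pmatrix}1&F_M\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-F_M^{-1}&1\end{pmatrix}
\begin{pmatrix}1&F_M\\0&1\end{pmatrix}.
$$

It thus suffices to factor the shears $\Sigma(X)=\left(\begin{smallmatrix}1&X\\0&1\end{smallmatrix}\right)$ for $X=\pm F_M^{\pm1}$. For invertible $C$ and $D$, shears obey

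$$
\Sigma(X+X')=\Sigma(X)\Sigma(X'),\qquad
\Sigma(CXD)=(C\oplus D^{-1})\,\Sigma(X)\,(C^{-1}\oplus D). \tag{A1}
$$

The identity $2jk=j^2+k^2-(j-k)^2$ expresses $F_M^{\pm1}$ as a Toeplitz matrix between two invertible diagonal matrices [19]. By Eq. (A1), we may take $X$ to be Toeplitz.

Let $q$ be the power of two with $q\le M<2q$. Cover the $M$ indices by the first $q$ and the last $q$ of them. In each of these two intervals, give an index the weight $1/2$ if it lies in the overlap and $1$ otherwise. Then $X$ is the sum of four $q\times q$ Toeplitz blocks, each multiplied on both sides by invertible diagonal weights.

Each block is the sum of a circulant and a skew-circulant matrix. Each of these is diagonalized by $F_q$, combined with a diagonal matrix in the skew case. The shear of a diagonal matrix takes $q$ gates, and $F_q$ takes $O(q\log q)$. Equation (A1), applied on the coordinates of each block, gives $O(L\log L)$ gates in total.

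## Appendix B: Block conjugate gradient method

We pad $B$ with an identity block so that $d=TL$ for an integer $T$. Let $\Lambda$ be a diagonal matrix and $X$ a $d\times L$ matrix, both with independent real Gaussian entries. Put

$$
A=\Lambda B^\dagger B\Lambda ,\qquad\text{so that}\qquad B^{-1}c=\Lambda A^{-1}\Lambda B^\dagger c .
$$

**Lemma 4.** With probability one, $A$ is positive definite and the square matrix $(X,AX,\dots,A^{T-1}X)$ is invertible.

*Proof.* Positivity holds because $B$ and, almost surely, $\Lambda$ are invertible.

The discriminant of $A$ is a polynomial in the entries of $\Lambda$. To see that it is not identically zero, take $\Lambda=\mathrm{diag}(\tau,\tau^2,\dots,\tau^d)$ with $\tau\to0$. The product of the $k$ largest eigenvalues of $A$ is the norm of its $k$-th exterior power. This is asymptotic to $\tau^{k(k+1)}$ times the leading principal minor of order $k$ of $B^\dagger B$, which is positive. The $k$-th eigenvalue is therefore of order $\tau^{2k}$, and the eigenvalues are distinct for small $\tau$. Hence $A$ has simple spectrum almost surely.

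Fix such an $A$ and divide its eigenvectors into $L$ groups of $T$. If the $i$-th column of $X$ is the sum of the $i$-th group, the determinant in question is a nonzero multiple of a product of $L$ nonzero Vandermonde determinants. It is thus a nonzero polynomial in the entries of $X$, and it is almost surely nonzero for real Gaussian $X$. ∎

Starting from $P_0=X$, define $M_t=P_t^\dagger AP_t$ and

$$
P_{t+1}=AP_t-P_tM_t^{-1}(AP_t)^\dagger AP_t-P_{t-1}M_{t-1}^{-1}(AP_{t-1})^\dagger AP_t , \tag{B1}
$$

omitting the last term for $t=0$. This is Gram–Schmidt orthogonalization of the Krylov blocks in the inner product defined by $A$ [17]. The terms with $t'\le t-2$ are absent because $AP_{t'}$ lies in the span of $P_0,\dots,P_{t'+1}$.

By Lemma 4, each of $P_0,\dots,P_{T-1}$ has rank $L$, and together they span $\mathbb C^d$. Therefore

$$
A^{-1}=\sum_{t=0}^{T-1}P_tM_t^{-1}P_t^\dagger .
$$

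We accumulate the action of this sum on the $s$ right-hand sides as the blocks are generated. One step needs one block product with $A$ and $O(dL^2+dLs)$ further operations. Only the last two blocks and their images under $A$ are kept.

## Appendix C: Proof of Theorem 2

The method combines rational filtering with a block form of Rayleigh quotient iteration [20]. We shift and rescale $H$ so that $\sigma=0$ and $\Delta=1$. Define the constants

$$
\gamma=\frac{\delta}{18\mu},\qquad M'=\lceil2\mu\rceil,\qquad\kappa_0=\frac{\gamma}{18M'},\qquad s_0=\frac{\delta}{6M'^{3/2}} .
$$

*The window.* Draw $\rho_0$ uniformly from $[1,2]$. At most $3\mu$ levels have $|E_k|\le3$. With probability at least $1-6\mu\gamma=1-\delta/3$, every $|E_k|$ therefore differs from $\rho_0$ by at least $\gamma$. Let $\mathcal S$ be the span of the eigenvectors with $|E_k|<\rho_0$. Its dimension $M$ is at most $M'$.

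We say that a subspace *has error at most $\kappa$* if it equals $\{v+Zv:v\in\mathcal S\}$ for a linear map $Z:\mathcal S\to\mathcal S^\perp$ with $\|(1+|H|)Z\|\le\kappa$.

*The initial subspace.* Let $\Omega$ be an $n\times M'$ matrix of independent real standard Gaussians, and compute

$$
W=f_0(H)\Omega,\qquad f_0(E)=\frac1{1+(E/\rho_0)^{2t}} .
$$

This takes $2t$ solves with nonreal shifts. Write $W=W_{\rm in}+W_{\rm out}$ according to $\mathcal S\oplus\mathcal S^\perp$.

In a real eigenbasis of $\mathcal S$, the components of $\Omega$ form an $M\times M'$ Gaussian matrix. Each row lies within distance $x$ of the span of the others with probability at most $x$. If no row does, the smallest singular value is at least $x/\sqrt M$. We take $x=\delta/3M'$ and use $f_0\ge1/2$ on $\mathcal S$. With probability at least $1-\delta/3$, the matrix $W_{\rm in}$ then has $M$ singular values of at least $s_0$.

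Equation (10) gives $\sum_{|E_k|\ge1}E_k^{-2}\le\int_1^\infty2\mu\rho^{-2}d\rho=2\mu$. Outside the window, $|E_k|/\rho_0\ge1+\gamma/2$, and so

$$
\mathbb E\,\|(1+|H|)W_{\rm out}\|_F^2
\le M'\sum_{|E_k|>\rho_0}4E_k^2\Big(\frac{\rho_0}{|E_k|}\Big)^{4t}
\le128\,\mu M'\,(1+\gamma/2)^{4-4t}.
$$

By Markov's inequality, a value of $t$ depending only on $\mu$ and $\delta$ ensures $\|(1+|H|)W_{\rm out}\|\le s_0\kappa_0/4$ with probability at least $1-\delta/3$.

On these events, $W$ has $M$ singular values of at least $3s_0/4$, and the others are at most $s_0/4$. This determines $M$, and we stop if $M=0$. Otherwise, let the columns of $Q$ be the leading $M$ right singular vectors of $W$. The smallest singular value of $W_{\rm in}Q$ is at least $s_0/2$. The range of $WQ$ is the graph of $Z=W_{\rm out}Q(W_{\rm in}Q)^{-1}$, so it has error at most $\kappa_0$.

*Refinement.* Suppose that a subspace has error at most $\kappa\le\kappa_0$. For a unit vector $v\in\mathcal S$, the Rayleigh quotients of $v+Zv$ and $v$ differ by

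$$
\frac{\big|\langle Zv,HZv\rangle-\langle v,Hv\rangle\|Zv\|^2\big|}{1+\|Zv\|^2}\le3\kappa^2=:\eta .
$$

By the min-max principle, the ordered Ritz values $\theta_1,\dots,\theta_M$ lie within $\eta$ of the ordered levels in the window. Since $\eta\le\gamma$, they are at least $\gamma$ away from all other levels. Apply to the subspace the filter

$$
f(H)=\sum_{k=1}^M\frac{\eta^2}{(H-\theta_k)^2+\eta^2},
$$

which takes $2M$ solves with the shifts $\theta_k\pm i\eta$. We have $f\ge1/2$ on $\mathcal S$ and $f\le M\eta^2/\gamma^2$ on $\mathcal S^\perp$. The new subspace is the graph of $f(H)Z\,[f(H)|_{\mathcal S}]^{-1}$, whose error is at most

$$
2M\eta^2\kappa/\gamma^2=18M\kappa^5/\gamma^2\le\kappa^2 .
$$

The error bound is thus squared in every round, and $O(\log\log(1/\epsilon))$ rounds give $\kappa\le\epsilon/3$.

*The output.* For a unit vector $\psi=v+Zv$ in the final subspace, the distance of $H\psi$ from that subspace is at most

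$$
\|H\psi-(1+Z)Hv\|=\|HZv-ZHv\|\le3\kappa\le\epsilon .
$$

The Ritz vectors therefore have residual at most $\epsilon$, and the Ritz values have error at most $3\kappa^2\le\epsilon$. Each round uses a bounded number of solves with a bounded number of right-hand sides. Theorem 1 then gives the stated cost. ∎
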